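\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sx}{\mathsf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\title{\large\bf SHARP CONVERGENCE TO EQUILIBRIUM AND RIGIDITY FOR HUA-PICKRELL DIFFUSIONS ON THE BOUNDARY OF THE GRAPH OF SPECTRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ and $s\in\mathbb C$ we construct the Hua-Pickrell process on the boundary $\Omega$ of the graph of spectra, and we prove that its transition probabilities are continuous in total variation. When $\Re(s)>-\frac12$ they are equivalent to the Hua-Pickrell measure and converge to it exponentially fast in total variation, from every initial point. The optimal rate is the spectral gap, which equals $(\Re(s)+\frac12)^2$ for $\Re(s)\le\frac12$ and $2\Re(s)$ for $\Re(s)\ge\frac12$. We also show that the particles become rigid instantly and solve a closed infinite system of SDEs. For $\beta=2$ these results answer, for this model, a question of Assiotis and Li, and prove a conjecture of Assiotis and Mirsajjadi.
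\end{abstract}

\section{Introduction}

The main result of this paper is a sharp ergodic theorem for the Hua-Pickrell process on the infinite dimensional boundary $\Omega$ of the graph of spectra. For every $\beta>0$ we show that the process forgets an arbitrary initial condition in \emph{total variation}, and we find the exact exponential rate.

The process was constructed for $\beta=2$ by Assiotis \cite{A}, using the method of intertwiners of Borodin and Olshanski \cite{BO}. The main theorem of \cite{A} gives a Feller semigroup on $\Omega$ for each $s\in\mathbb C$. For $\Re(s)>-\frac12$ its only invariant probability measure is the Hua-Pickrell measure. Still for $\beta=2$, Assiotis and Mirsajjadi \cite{AM1,AM2} proved convergence of the finite systems on path space, derived a stochastic PDE for the associated entire function, and obtained weak convergence to equilibrium, without a rate. Assiotis and Li \cite{AL} then showed that this equation determines the law of the process. The finite systems for other values of $\beta$ are studied by Auer and Voit \cite{AV}.

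Three problems raised in these works concern us here. Section 1.4 of \cite{AL} asks whether the convergence to equilibrium is exponentially fast in the Wasserstein distances of bounded metrics. It contrasts this with Suzuki's theorem that infinite Dyson Brownian motion has no spectral gap. The introduction of \cite{AM2} asks for rigidity of the paths out of equilibrium. Finally, Conjecture 1.9 of \cite{AM2} states that, for real $s$, the stationary process solves a closed system of SDEs. We settle all three for the Hua-Pickrell model. The two other models of \cite{AM2,AL} are not considered.

We now describe the results section by section. Throughout, $s=a+\ii b$. Sections \ref{s2} and \ref{s3} introduce the space $\Omega$, with points $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)$, and the $N$-particle diffusions. In Section \ref{s4} we prove that these diffusions are consistent for all $\beta>0$, which gives a Feller diffusion on $\Omega$ with semigroup $P_t$. The algebraic part of the proof uses Jack polynomials, as in Ramanan and Shkolnikov \cite{RS} and in \cite{A2}. Their moment argument does not carry over, because our processes have tails of log-normal type. We replace it by a uniqueness lemma, proved in the Appendix.

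Section \ref{s5} contains the key estimate, a differential inequality for a Coulomb energy which holds uniformly in $N$. It is inspired by the method of characteristics for Dyson Brownian motion \cite{HL}. It implies that, from any initial point and locally uniformly in $t>0$,
\[
\sum_{i\ge k}\Big|\alpha_i^\pm(t)-\frac1{\pi i}\Big|=O(k^{-1/7}).
\]

In Section \ref{s6} we prove a dimension-free gradient estimate and deduce that $\omega\mapsto P_t(\omega,\cdot)$ is continuous in total variation. We use an advection equation for the difference of two coupled solutions, an idea of Bourgade \cite{B}. We then iterate an inequality similar to the asymptotic strong Feller bounds of Hairer and Mattingly \cite{HM}.

The main result, Theorem \ref{main}, is in Section \ref{s7}. For $a>-\frac12$ put
\begin{equation}\label{kappa}
q=\min\big(1,a+\tfrac12\big),\qquad
\kappa=q(2a+1-q)=\begin{cases}(a+\frac12)^2,&a\le\frac12,\\ 2a,&a\ge\frac12.\end{cases}
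\end{equation}
We prove that each $P_t(\omega,\cdot)$, $t>0$, is equivalent to the Hua-Pickrell measure $\mu$, that the spectral gap is exactly $\kappa$, and that
\[
\|P_t(\omega,\cdot)-\mu\|_{TV}\le C\,(1+\gamma_1^2+\delta)^{q/2}\,e^{-\kappa t}\qquad\text{for all }\omega\in\Omega,\ t\ge0 .
\]
The rate cannot be improved. For $\beta=2$ and $s=0$, where the reciprocals of the particles form the sine process in equilibrium, it equals $\frac14$. For gaps and monotone couplings of finite log-gases see \cite{ChL,BCL}, and for the relation between gaps and total variation for reversible chains see \cite{RR}.

Finally, in Section \ref{s8} we derive the infinite system of SDEs, for all $\beta$, all $s$ and all initial points.

\section{The boundary of the graph of spectra}\label{s2}

Fix $\beta>0$ and put $\theta=\beta/2$. Let $W^N=\{x\in\R^N:x_1\le\dots\le x_N\}$, with interior $\mathring W^N$. For $x\in W^{N+1}$ the Dixon-Anderson link $\Lambda^{N+1}_N(x,\cdot)$ is the law of the ordered roots of
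\[
z\mapsto\sum_{j}d_j\prod_{l\ne j}(z-x_l),
\]
where $(d_j)$ is a Dirichlet vector with all parameters equal to $\theta$. For $\beta=2$ this is the link of \cite{A}. We write $\Lambda^N_k$ for the compositions. The links commute with translations and dilations.

Let $J_\lambda$ be the Jack polynomials with parameter $\theta$. If $\lambda$ has at most $N$ parts, then by a formula of Okounkov and Olshanski \cite{OO} (see also \cite{RS}) there is a constant $c_{\lambda,N}$ with
\begin{equation}\label{jack}
\Lambda^{N+1}_NJ_\lambda=c_{\lambda,N}J_\lambda .
\end{equation}
Up to constants, both the one-row Jack polynomials and the moments of $\sum_jd_jx_j$ are the Taylor coefficients of $\prod_j(1-zx_j)^{-\theta}$. Comparing moments, we see that $\Lambda_1^N(x,\cdot)$ is the law of $\sum_{j=1}^Nd_jx_j$.

The space $\Omega$ consists of all $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)$ with $\alpha_1^\pm\ge\alpha_2^\pm\ge\dots\ge0$, $\gamma_1\in\R$, $\delta\in\R$ and
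\[
\gamma_2:=\delta-\sum_i(\alpha_i^+)^2-\sum_i(\alpha_i^-)^2\ge0 .
\]
It carries the topology of coordinatewise convergence. The sublevel sets of
\[
V=1+\gamma_1^2+\delta
\]
are compact. The functions $p_1=\gamma_1$, $p_2=\delta$ and $p_k=\sum_i(\alpha_i^+)^k+\sum_i(-\alpha_i^-)^k$, $k\ge3$, are continuous and separate points.

We regard $x\in W^N$ as the point of $\Omega$ for which $\alpha^\pm$ list the moduli of the positive and negative coordinates, $\gamma_1=\sum x_j$ and $\delta=\sum x_j^2$. Every $\omega$ is the limit of some sequence $x^N\in W^N$. The following is due to Assiotis and Najnudel \cite[Theorems 1.13 and 1.16, and Sections 3--7]{AN}.

\begin{thm}\label{AN}
There are Markov kernels $\Lambda^\infty_k$ from $\Omega$ to $W^k$ with the following properties.
\begin{enumerate}
\item If $x^N\to\omega$, then $\Lambda^N_k(Nx^N,\cdot)\to\Lambda_k^\infty(\omega,\cdot)$ weakly.
\item The map $\nu\mapsto(\nu\Lambda_k^\infty)_{k\ge1}$ is a bijection from probability measures on $\Omega$ to sequences of probability measures with $\nu_{k+1}\Lambda^{k+1}_k=\nu_k$. If $X^N$ has law $\nu\Lambda_N^\infty$, then $X^N/N$ converges in law to $\nu$.
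\item The characteristic function of $\Lambda_1^\infty(\omega,\cdot)$ is
\[
F_\omega(y)=e^{\ii\gamma_1y-\gamma_2y^2/(2\theta)}\prod_i\frac{e^{-\ii\alpha_i^+y}}{(1-\ii\alpha_i^+y/\theta)^\theta}\prod_i\frac{e^{\ii\alpha_i^-y}}{(1+\ii\alpha_i^-y/\theta)^\theta}.
\]
\end{enumerate}
\end{thm}

Thus $\Lambda_1^\infty(\omega,\cdot)$ has mean $\gamma_1$ and variance $\delta/\theta$, and its moments are locally bounded in $\omega$. Moreover $|F_\omega(y)|^2\le(1+\delta y^2/\theta^2)^{-\theta}$. We use this bound when $\delta\to\infty$, and Chebyshev's inequality when $\delta$ stays bounded, to get
\begin{equation}\label{escape}
\Lambda_1^\infty(\omega,[-L,L])\to0\quad\text{as }V(\omega)\to\infty,\text{ for every }L.
\end{equation}

We say that uniformly bounded functions $g_N$ on $W^N$ \emph{converge continuously} to $g$ if $g_N(x^N)\to g(\omega)$ whenever $x^N\to\omega$. In that case $g$ is continuous, by a diagonal argument. By Skorokhod's representation, $\E g_N(\xi_N)\to\E g(\xi)$ whenever $\xi_N\to\xi$ in law. The same holds along subsequences.

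\section{Hua-Pickrell measures and diffusions}\label{s3}

The $N$-particle Hua-Pickrell diffusion is the solution in $W^N$ of
\begin{equation}\label{sde}
dX_i=\sqrt{2(1+X_i^2)}\,dW_i+\Big[2b-2aX_i+\beta\sum_{j\ne i}\frac{1+X_iX_j}{X_i-X_j}\Big]dt .
\end{equation}
For $\beta=2$ this is the system of \cite{A}. We write $P_t^N$ for its semigroup and $\cL^N$ for its generator. For $a>-\frac12$ the Hua-Pickrell measure is the probability measure on $W^N$ given by
\[
\mu^N(dx)\propto\prod_{i<j}(x_j-x_i)^\beta\prod_j(1+x_j^2)^{-\theta(N-1)-1-a}e^{2b\arctan x_j}\,dx .
\]
Put $\langle x\rangle=\sqrt{1+x^2}$. Since $|x_i-x_j|\le\langle x_i\rangle\langle x_j\rangle$, the density is at most $C_N\prod_j\langle x_j\rangle^{-2-2a}$.

\begin{lem}\label{wp}
Equation \eqref{sde} has a unique strong solution from every point of $W^N$, and it lies in $\mathring W^N$ for almost all times. Let $X,X'$ be driven by the same Brownian motions, and let $Y=\operatorname{arsinh}X$, $Y'=\operatorname{arsinh}X'$. Then $|Y_t-Y_t'|\le e^{C_Nt}|Y_0-Y_0'|$. If $X_0\le X_0'$ coordinatewise, then $X_t\le X'_t$ for all $t$.
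\end{lem}

\begin{proof}
By It\^o's formula $dY_i=\sqrt2\,dW_i+\mathsf b_i(Y)dt$, where
\begin{equation}\label{ydrift}
\mathsf b_i(y)=\beta\sum_{j\ne i}\Big[\tfrac12\coth\tfrac{y_i-y_j}2+\tfrac12\tanh\tfrac{y_i+y_j}2-\tanh y_i\Big]-(2a+1)\tanh y_i+2b\sech y_i .
\end{equation}
This is $\beta\sum_{j\ne i}(y_i-y_j)^{-1}$ plus a smooth bounded function with bounded derivatives. C\'epa and L\'epingle \cite[Theorem 3.1]{CL} show that, for any $\beta>0$ and any Lipschitz perturbation, such a system has a unique strong solution in the closed chamber, with $\int_0^t(Y_{i+1}-Y_i)^{-1}dr<\infty$.

The difference $Z=Y'-Y$ is absolutely continuous, and $\dot Z=MZ$ almost everywhere, where $M$ is the Jacobian of $\mathsf b$ averaged over the segment $[Y,Y']$. The matrix $M$ is symmetric, is at most $C_N$ as a quadratic form, and has nonnegative off-diagonal entries. Hence $\frac d{dt}|Z|^2\le2C_N|Z|^2$, and the negative part satisfies $\frac d{dt}|Z^-|^2\le2C_N|Z^-|^2$. Gronwall's lemma gives both claims.
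\end{proof}

Let $\cA_N$ be the space of smooth, symmetric, compactly supported functions on $\R^N$. It is preserved by $\cL^N$. Let $G_\lambda^N=\int_0^\infty e^{-\lambda t}P^N_t\,dt$. The next lemma is proved in the Appendix.

\begin{lem}\label{unique}
(a) Let $\lambda$ be sufficiently large. If a finite measure $m$ and a probability measure $\nu$ on $W^N$ satisfy $m((\lambda-\cL^N)F)=\nu(F)$ for all $F\in\cA_N$, then $m=\nu G^N_\lambda$.

(b) If $a>-\frac12$, then $\mu^N$ is invariant and reversible for $P_t^N$.
\end{lem}

\section{Intertwinings and the boundary process}\label{s4}

\begin{thm}\label{inter}
For all $\beta>0$, $s\in\mathbb C$, $N\ge1$ and $t\ge0$ we have $P_t^{N+1}\Lambda_N^{N+1}=\Lambda_N^{N+1}P_t^N$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_N^{N+1}$. The operator
\[
\mathcal G=\sum_ix_i^2\partial_i^2+\beta\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\partial_i
\]
acts on $J_\lambda$ with eigenvalue $\sum_i\lambda_i(\lambda_i-1-\beta(i-1))$, whatever the number of variables. By \eqref{jack}, $\Lambda$ intertwines $\mathcal G$ on symmetric polynomials. It therefore intertwines the translate of $\mathcal G$ by any $c\in\R$, and hence the coefficient of $c^2$ in that translate, which is
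$\mathcal D=\sum_i\partial_i^2+\beta\sum_{i\ne j}(x_i-x_j)^{-1}\partial_i$.
It also intertwines $\sum\partial_i$ and $\sum x_i\partial_i$. Since $\cL^N=\mathcal G+\mathcal D+2b\sum\partial_i-2a\sum x_i\partial_i$, we obtain
\begin{equation}\label{gen}
\cL^{N+1}\Lambda F=\Lambda\cL^NF
\end{equation}
for symmetric polynomials $F$.

By Glaeser's theorem \cite{G}, any $F\in\cA_N$ is a smooth function $\tilde F$ of the elementary symmetric polynomials $e_1,\dots,e_N$. Then
\[
\Lambda F(x)=\E\,\tilde F\Big(\Big(\sum_jd_j\,e_k\big((x_l)_{l\ne j}\big)\Big)_{k\le N}\Big)
\]
is smooth and symmetric. Approximating $\tilde F$ by polynomials in $C^2_{loc}$ extends \eqref{gen} to $\cA_N$. Indeed, for symmetric $F$ the quotient $(\partial_iF-\partial_jF)/(x_i-x_j)$ is an average of second derivatives.

Both $\Lambda F$ and $\Lambda\cL^NF$ are bounded. So It\^o's formula shows that $m=\delta_xG^{N+1}_\lambda\Lambda$ and $\nu=\delta_x\Lambda$ satisfy the hypothesis of Lemma \ref{unique}(a). Thus $G_\lambda^{N+1}\Lambda=\Lambda G_\lambda^N$ for large $\lambda$, and uniqueness of Laplace transforms finishes the proof.
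\end{proof}

From now on we work with the rescaled process $x(t)=X(t)/N$, whose semigroup we call $Q_t^N$. Put $h=1/N$ and $\sigma_j^2=h^2+x_j^2$. The generator and the carr\'e du champ are
\[
\cL=\sum_i\sigma_i^2\partial_i^2+\sum_i\Big[2bh-2ax_i+\beta\sum_{j\ne i}\frac{h^2+x_ix_j}{x_i-x_j}\Big]\partial_i,\qquad\Gamma(F)=\sum_j\sigma_j^2(\partial_jF)^2 .
\]
Constants $C$ may depend on $\beta$, $s$, the time horizon $T$ and the order of a moment. Unless stated otherwise they do not depend on $N$ or on the initial point. We write $\|\cdot\|_k$ for the $L^k$ norm of a random variable.

Note that $\sum\sigma_j^2=h+p_2\le V$. We have $\cL p_1=2b-2ap_1$ and
\[
\cL p_2=(2-\beta)(h+p_2)+4bhp_1-4ap_2+\beta(1+p_1^2).
\]
Hence $|\cL V|\le CV$ and $\Gamma(V)\le CV^2$. The Burkholder-Davis-Gundy (BDG) and Gronwall inequalities give
\begin{equation}\label{mom}
\Big\|\sup_{t\le T}V(x(t))\Big\|_k\le C\,V(x(0)),\qquad k\ge1 .
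\end{equation}

\begin{thm}\label{feller}
For all $\beta>0$ and $s\in\mathbb C$ there is a unique Feller semigroup $P_t$ on $\Omega$ with $P_t\Lambda_k^\infty=\Lambda_k^\infty P_t^k$ for all $k$. If $x^N(0)\to\omega$, then $x^N(\cdot)$ converges in law in $C(\R_+,\Omega)$ to the Markov process with semigroup $P_t$ started from $\omega$.
\end{thm}

\begin{proof}
By \eqref{mom} the laws of $x^N(t)$ are tight. Let $\nu$ be a limit point and let $f\in C_b(W^k)$. Theorems \ref{AN}(1) and \ref{inter} give
\[
\nu\Lambda_k^\infty f=\lim\E\big[\Lambda_k^Nf(Nx^N(t))\big]=\lim\Lambda_k^NP_t^kf(Nx^N(0))=\Lambda_k^\infty P_t^kf(\omega).
\]
By Theorem \ref{AN}(2) this determines $\nu$, and we call it $P_t(\omega,\cdot)$. The same injectivity gives uniqueness and the semigroup property. We have also shown that $Q_t^NF$ converges continuously to $P_tF$ for $F\in C_b(\Omega)$. So $P_tF$ is continuous, and the finite dimensional distributions converge.

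Each $\cL p_k$ and $\Gamma(p_k)$ is a polynomial in $h,p_1,p_2,\dots$ with coefficients independent of $N$, and $|p_l|\le V^{l/2}$. By \eqref{mom},
\[
\E|p_k(x^N(t))-p_k(x^N(r))|^4\le C_{k,\omega}|t-r|^2,\qquad r,t\le T.
\]
The $p_k$ generate the topology of every compact set, and \eqref{mom} gives compact containment. This proves tightness in $C(\R_+,\Omega)$, and also continuity of $P_tF(\omega)$ at $t=0$.

Finally, take a strictly positive $f\in C_0(\R)$. Any $F\in C_c(\Omega)$ is dominated by a multiple of $\Lambda_1^\infty f$. The function $P_t\Lambda_1^\infty f=\Lambda_1^\infty P_t^1f$ vanishes at infinity, by \eqref{escape} and because the drift \eqref{ydrift} is bounded for $N=1$. Hence $P_t$ preserves $C_0(\Omega)$.
\end{proof}

\section{An energy estimate and rigidity}\label{s5}

For $x\in W^N$ and $w=\xi+\ii v$ with $v>0$, define
\[
H=\sum_j\log\frac{w-x_j}{w+\ii h},\qquad A=\sum_j\frac1{w-x_j},\qquad B=wA-N,\qquad R=\sum_j\frac{\sigma_j^2}{(w-x_j)^2},
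\]
\[
S=\partial_wH=A-\frac N{w+\ii h},\qquad U=h^2A+wB=p_1+\sum_j\frac{\sigma_j^2}{w-x_j}.
\]
Symmetrizing the interaction term in $\cL$ gives
\begin{equation}\label{LH}
\cL H=-\theta(h^2A^2+B^2)+(\theta-1)R+2aB-2bhA .
\end{equation}
We have $B+\ii hA=(w+\ii h)S$ and $(w+\ii h)(B-\ii hA)=U-\ii$. Therefore
\begin{equation}\label{LH2}
\cL H=-\theta(U-\ii)S+(\theta-1)R+(2aw-2bh)S-\frac{2b+2\ii a}{w+\ii h}.
\end{equation}
We also have
\begin{equation}\label{US}
U+\ii=(w^2+h^2)S .
\end{equation}
The \emph{energy} of $x$ above height $\eta$, and the associated size $K$, are
\[
\cE(x,\eta)=\int_{v>\eta}|S|^2\,d\xi\,dv,\qquad K(x)^2=1+\sup_{\eta>0}\eta^{4/3}\cE(x,\eta).
\]
Since $w^2S=p_1+\sum_jx_j^2/(w-x_j)+\ii w/(w+\ii h)$, we have the crude bound
\begin{equation}\label{crude}
\cE(x,\eta)\le CV(x)^2(\eta^{-2}+\eta^{-4}).
\end{equation}

\begin{lem}\label{energy}
There is $\eta_0\in(0,1]$, depending only on $\beta$ and $s$, such that for $\eta\le\eta_0$,
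\[
\cL\cE\le\tfrac\theta2\,\partial_\eta\cE+CV\eta^{-2},\qquad\Gamma(\cE)\le\pi V\eta^{-2}\cE .
\]
\end{lem}

\begin{proof}
We have $\partial_{x_j}S=(w-x_j)^{-2}$ and $\int_{v>\eta}|w-x_j|^{-4}=\pi/(4\eta^2)$. The bound on $\Gamma(\cE)$ follows from the Cauchy-Schwarz inequality.

If $F$ is holomorphic and $O(1/w)$ at infinity, Green's formula gives
$\int_{v>\eta}(\partial_wF)\bar S=\frac\ii2\int_{v=\eta}F\bar S\,d\xi$.
Taking $F=\cL H$, we obtain
\[
\cL\cE=-\Im\int_{v=\eta}(\cL H)\,\bar S\,d\xi+\frac\pi{2\eta^2}\sum_j\sigma_j^2 .
\]
On the line $v=\eta$ put $\varrho=-\Im U=\eta\sum_j\sigma_j^2|w-x_j|^{-2}\ge0$. Then $|R|\le\varrho/\eta$ and $\int\varrho\,d\xi\le\pi V$. Choose $\eta_0$ with $2|a|\eta_0\le\theta/4$. By \eqref{LH2},
\begin{align*}
-\Im\big[(\cL H)\bar S\big]&\le-\theta(1+\varrho)|S|^2+|\theta-1|\frac\varrho\eta|S|+2|a|\eta|S|^2+\frac{2|s|}{|w|}|S|\\
&\le-\frac\theta2|S|^2+\frac{(\theta-1)^2}{4\theta}\frac\varrho{\eta^2}+\frac{4|s|^2}{\theta|w|^2}.
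\end{align*}
Integrate in $\xi$ and use $\partial_\eta\cE=-\int_{v=\eta}|S|^2d\xi$.
\end{proof}

\begin{prop}\label{Kbound}
For $0<\tau\le T$ we have $\big\|\sup_{\tau\le t\le T}K(x(t))\big\|_2\le C\tau^{-2}V(x(0))$.
\end{prop}

\begin{proof}
Let $c=\min(1,\theta/2,\eta_0/(2T))$ and $V_0=V(x(0))$. Fix $\eta\le\eta_0/2$ and $t\in[\tau,T]$. For $r\le t$ put
\[
\eta_r=\eta+c(t-r),\qquad Y_r=\cE(x(r),\eta_r),\qquad Y^*=\sup_{r\le t}Y_r,\qquad I=\int_0^tV(x(r))\eta_r^{-2}dr .
\]
Since $\partial_\eta\cE\le0$, Lemma \ref{energy} gives $Y_r\le Y_0+CI+M_r$, where $M$ is a local martingale with $\langle M\rangle_t\le CY^*I$. By \eqref{crude} and \eqref{mom} we have $\|Y^*\|_4<\infty$, $Y_0\le CV_0^2\tau^{-4}$ and $\|I\|_4\le CV_0/\eta$. The BDG inequality gives
\[
\|Y^*\|_4\le Y_0+C\|I\|_4+C\|Y^*\|_4^{1/2}\|I\|_4^{1/2},
\]
and so $\|Y^*\|_4\le CV_0^2\tau^{-4}\eta^{-1}$.

For $t-\eta\le r\le t$ we have $\cE(x(r),2\eta)\le Y^*$. Covering $[\tau,T]$ by $O(1/\eta)$ such intervals, we get
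\[
\Big\|\sup_{\tau\le t\le T}\cE(x(t),2\eta)\Big\|_4\le CV_0^2\tau^{-4}\eta^{-5/4}.
\]
Multiply by $\eta^{4/3}$ and sum over dyadic $\eta$. This suffices because $\cE$ decreases in $\eta$, and heights above $\eta_0/2$ are covered by \eqref{crude} and \eqref{mom}.
\end{proof}

The mean value inequality gives $|S(w)|^2\le\frac4{\pi v^2}\cE(x,v/2)$. Integrating vertically and using \eqref{US}, we obtain
\begin{equation}\label{pointwise}
|S|\le CKv^{-5/3},\qquad|H|\le CKv^{-2/3},\qquad|U(\ii v)+\ii|\le CK\max(h,v)^2v^{-5/3}.
\end{equation}
Let $n_x(\xi)=\#\{j:x_j>\xi\}$ and $\bar n(\xi)=\frac N\pi\arg(\xi+\ii h)$.

\begin{lem}\label{count}
For $x\in W^N$ and $0<\eps\le1$ we have $\int_{-\eps}^\eps|n_x-\bar n|\,d\xi\le CK(x)\eps^{1/7}$.
\end{lem}

\begin{proof}
Take $h^{6/5}/2\le\zeta\le1$, and put $J=\{\zeta\le|\xi|\le2\zeta\}$ and $\eta=\zeta^{9/7}$. Since $\pi(n_x-\bar n)(\xi)=\Im H(\xi+\ii0)$, equation \eqref{US} gives
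\[
\pi\int_J|n_x-\bar n|\le\int_J|H(\xi+\ii\eta)|\,d\xi+\zeta^{-2}\int_J\int_0^\eta(1+|U|)\,dv\,d\xi .
\]
The first term is at most $CK\zeta\eta^{-2/3}=CK\zeta^{1/7}$.

For the second term put $w_0=\ii\zeta$. Then $|U(w_0)|\le CK$ by \eqref{pointwise}. In the region of integration $|w-w_0|\le3\zeta$, so
\[
|U(w)-U(w_0)|\le3\sum_j\frac{\zeta\sigma_j^2}{|w_0-x_j|^2}\Big(1+\frac{3\zeta}{|w-x_j|}\Big),
\qquad\text{where}\quad\sum_j\frac{\zeta\sigma_j^2}{|w_0-x_j|^2}=|\Im U(w_0)| .
\]
From $|w-x_j|\ge(v|\xi-x_j|)^{1/2}$ we get $\int_J\int_0^\eta|w-x_j|^{-1}\le C\sqrt{\eta\zeta}$. Hence the second term is at most $CK\sqrt{\eta/\zeta}=CK\zeta^{1/7}$.

Now sum over the admissible $\zeta=2^{-l}\eps$, $l\ge1$. What is left lies in $|\xi|\le\min(\eps,h^{6/5})$. There $|n_x-\bar n|\le N$, which contributes at most $2\eps^{1/6}$.
\end{proof}

For the process on $\Omega$ we label the particles by $\sx_i=\alpha_i^+$ and $\sx_{-i}=-\alpha_i^-$, $i\ge1$.

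\begin{thm}\label{rigid}
Let $\beta>0$ and $s\in\mathbb C$, and start the process from any $\omega\in\Omega$. Almost surely, for all $0<\tau<T$,
\[
\sup_{\tau\le t\le T}\ \sum_{i\ge k}\Big|\alpha_i^\pm(t)-\frac1{\pi i}\Big|=O(k^{-1/7})\quad\text{as }k\to\infty .
\]
Moreover, almost surely, for all $t>0$,
\[
\alpha_i^\pm(t)>0\ \text{ for all }i,\qquad\gamma_2(t)=0,\qquad\gamma_1(t)=\lim_{\eps\to0}\sum_{|\sx_j(t)|>\eps}\sx_j(t).
\]
\end{thm}

\begin{proof}
Realize the convergence in Theorem \ref{feller} almost surely. By Proposition \ref{Kbound} and Fatou's lemma, $\sup_{[\tau,T]}K(x^N(t))$ is bounded along a random subsequence. Below, implied constants are random but uniform in $t\in[\tau,T]$.

Let $n^\pm(\xi)=\#\{i:\alpha_i^\pm>\xi\}$. For $\xi>0$ we have $\bar n(-\xi)=N-\bar n(\xi)$, $\bar n(\xi)\le1/(\pi\xi)$ and $\bar n(\xi)\to1/(\pi\xi)$. Lemma \ref{count} and Fatou's lemma give
\[
\sum_i\Big|\alpha_i^\pm\wedge\eps-\frac1{\pi i}\wedge\eps\Big|=\int_0^\eps\Big|n^\pm(\xi)-\Big\lfloor\frac1{\pi\xi}\Big\rfloor\Big|\,d\xi=O(\eps^{1/7}).
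\]
Take $\eps=1/k$. If $\alpha_k^\pm\ge1/k$, the terms with $k/2\le i\le k$ add up to at least $\frac12(1-\frac2\pi)$, which is impossible for large $k$. The first assertion follows, and it forces all $\alpha_i^\pm$ to be positive.

The integrals above also show that $\eps n^\pm(\eps)\to1/\pi$: since $n^\pm$ is monotone, it can be compared with its averages over $[(1-u)\eps,\eps]$ and $[\eps,(1+u)\eps]$ for small fixed $u$.

For a finite configuration $x$,
\begin{align*}
\gamma_1-\sum_i\big[(\alpha_i^+-\eps)_+-(\alpha_i^--\eps)_+\big]&=\int_{-\eps}^\eps(n_x-\bar n)\,d\xi,\\
\delta-\sum_{i,\pm}\big((\alpha_i^\pm)^2-\eps^2\big)_+&\le2\eps\int_{-\eps}^\eps|n_x-\bar n|\,d\xi+\frac{4\eps}\pi .
\end{align*}
Both left sides are continuous on $\Omega$, so in the limit they are $O(\eps^{1/7})$. The second one dominates $\gamma_2$, which therefore vanishes. The first one differs from $\gamma_1-\sum_{|\sx_j|>\eps}\sx_j$ by $\eps(n^+(\eps)-n^-(\eps))$, which tends to $0$.
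\end{proof}

\section{The strong Feller property}\label{s6}

Let $x\le x'$ in $W^N$, and run $x(t)$ and $x'(t)$ with the same Brownian motions. By Lemma \ref{wp}, $\nu_t=(n_{x'(t)}-n_{x(t)})\,d\xi$ is a positive measure. Its mass is $m_t=\sum_j(x_j'(t)-x_j(t))$. The interaction cancels in this sum, so $dm_t=-2am_t\,dt+dM_t$ with $d\langle M\rangle_t\le2m_t^2\,dt$. Hence
\begin{equation}\label{mass}
\|m_t\|_k\le Cm_0,\qquad t\le1 .
\end{equation}
The noise is weak near the origin. The next lemma shows that little of the discrepancy stays there. Write $\bar V=\max(V(x),V(x'))$.

\begin{lem}\label{leave}
For $0<t\le1$ and $h\le\eps\le1$ we have $\E\,\nu_t([-\eps,\eps])\le C\,\bar V\,t^{-2}\eps^{1/3}m_0$.
\end{lem}

\begin{proof}
Let $Z_t(w)=\int(w-\xi)^{-1}\nu_t(d\xi)=H-H'$, where primes refer to $x'(t)$. Then $A-A'=\partial_wZ$ and $B-B'=w\,\partial_wZ$. By \eqref{LH} the drift of $Z$ is
\[
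-\theta(U+U')\,\partial_wZ+(\theta-1)(R-R')+(2aw-2bh)\,\partial_wZ .
\]
Let $w=\ii v$ with $v\ge h$. Then $|\partial_wZ|\le m/v^2$. Also $|R-R'|\le4m/v$, because the $\xi$-derivative of $(h^2+\xi^2)/(w-\xi)^2$ is at most $4/v$ in modulus.

Put $v_r=\eps+\beta(t-r)$ for $t/2\le r\le t$. The drift of $Z_r(\ii v_r)$ equals
\[
-\theta\big[(U+\ii)+(U'+\ii)\big]\partial_wZ+O(m_r/v_r).
\]
By \eqref{pointwise} this is at most $C(K+K')m_rv_r^{-5/3}$ in modulus. The martingale part has bounded coefficients, and $|Z_{t/2}(\ii v_{t/2})|\le Cm_{t/2}/t$. Proposition \ref{Kbound}, \eqref{mass} and the Cauchy-Schwarz inequality give
\[
|\E Z_t(\ii\eps)|\le C\bar Vt^{-2}\eps^{-2/3}m_0 .
\]
It remains to note that $\nu_t([-\eps,\eps])\le-2\eps\,\Im Z_t(\ii\eps)$.
\end{proof}

We write $|\cdot|_1$ for the $\ell^1$ norm and $\|\nu\|_{TV}=\sup_{|f|\le1}|\nu(f)|$.

\begin{prop}\label{grad}
For all $N$, all $x,x'\in W^N$ and $0<t\le1$,
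\[
\|Q_t^N(x,\cdot)-Q_t^N(x',\cdot)\|_{TV}\le C\,t^{-7}\,\bar V^3\,|x-x'|_1 .
\]
\end{prop}

\begin{proof}
It suffices to test against $f\in\cA_N$ with $|f|\le1$. Put $f_t=Q_t^Nf$. By interior parabolic regularity, $f_t(x)$ is smooth on $(0,\infty)\times\mathring W^N$ and solves the backward equation there. By \eqref{mass} its spatial derivatives are bounded, for $t\le1$, by a constant depending on $f$. Hence
\[
M=\sup\big\{t^7V(x)^{-3}|\partial_if_t(x)|:\ 0<t\le1,\ x\in\mathring W^N,\ i\le N\big\}<\infty .
\]
Since $V$ is convex, it is enough to prove $M\le C$.

Fix $t$, $x$ and $i$. The martingale $f_{t-r}(x(r))$ is bounded by $1$. On time intervals spent in $\mathring W^N$ its bracket grows at rate $2\Gamma(f_{t-r})(x(r))$, and these intervals have full measure. So $\E\int_0^t\Gamma(f_{t-r})(x(r))\,dr\le\frac12$. We can therefore fix $r\in[t/4,t/2]$ such that $x(r)\in\mathring W^N$ almost surely and
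\begin{equation}\label{goodr}
\E\,\Gamma(f_{t-r})(x(r))\le2/t .
\end{equation}
Let $x'$ be obtained from $x$ by increasing $x_i$ by a small $\tau>0$. Put $z^u=x(r)+u(x'(r)-x(r))$. Then
\[
f_t(x')-f_t(x)=\E\int_0^1\sum_j\big(x_j'(r)-x_j(r)\big)\,\partial_jf_{t-r}(z^u)\,du .
\]
Let $\eps\in(0,1]$, and split the sum according to whether $h^2+(z_j^u)^2>\eps^2$.

The terms where this holds contribute at most $\eps^{-1}\E\big[m_r\int_0^1\Gamma(f_{t-r})^{1/2}(z^u)\,du\big]$. As $\tau\to0$ we have $z^u\to x(r)$ by Lemma \ref{wp}. Also $\Gamma(f_{t-r})\le C_fV$, which gives uniform integrability. By \eqref{mass} and \eqref{goodr}, the contribution is at most $(C+o(1))\,\tau\eps^{-1}t^{-1/2}$.

The other terms exist only if $\eps\ge h$. With $V_*=\max(V(x(r)),V(x'(r)))$, they contribute at most
\begin{align*}
M(t/2)^{-7}\,\E\big[V_*^3\,\nu_r([-\eps,\eps])\big]
&\le M(t/2)^{-7}\big(\E[V_*^6m_r]\big)^{1/2}\big(\E\,\nu_r([-\eps,\eps])\big)^{1/2}\\
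&\le C\tau Mt^{-7}\bar V^3\big(\bar Vt^{-2}\eps^{1/3}\big)^{1/2},
\end{align*}
by \eqref{mom}, \eqref{mass} and Lemma \ref{leave}. Take $\eps=c_0t^6V(x)^{-3}$ with a small constant $c_0$. Divide by $\tau$ and let $\tau\to0$. We get
\[
|\partial_if_t(x)|\le\big(C+\tfrac12M\big)\,t^{-7}V(x)^3 .
\]
Thus $M\le2C$.
\end{proof}

\begin{thm}\label{sf}
For all $\beta>0$, $s\in\mathbb C$ and $t>0$, the map $\omega\mapsto P_t(\omega,\cdot)$ is continuous in total variation. In particular $P_t$ maps bounded Borel functions to continuous functions.
\end{thm}

\begin{proof}
By the semigroup property it suffices to treat $P_{2t}$ with $t\le1$. Let $\omega_k\to\omega$, and let $F_k\in C_b(\Omega)$ be arbitrary with $|F_k|\le1$. We must show that $P_{2t}F_k(\omega_k)-P_{2t}F_k(\omega)\to0$.

By Theorem \ref{feller} we can choose $N_k\uparrow\infty$ and $x^k,\tilde x^k\in W^{N_k}$, both tending to $\omega$, such that
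\[
Q_{2t}^{N_k}F_k(x^k)-P_{2t}F_k(\omega_k)\to0,\qquad Q_{2t}^{N_k}F_k(\tilde x^k)-P_{2t}F_k(\omega)\to0 .
\]
Both $z^k=x^k(t)$ and $\tilde z^k=\tilde x^k(t)$ converge in law to $P_t(\omega,\cdot)$. Couple them so that they converge almost surely to the same limit. By Lemma \ref{count},
\[
|z^k-\tilde z^k|_1=\int|n_{z^k}-n_{\tilde z^k}|\le C\big(K(z^k)+K(\tilde z^k)\big)\eps^{1/7}+\sum_{i,\pm}\big|(\alpha_i^\pm(z^k)-\eps)_+-(\alpha_i^\pm(\tilde z^k)-\eps)_+\big| .
\]
For fixed $\eps$ the last sum tends to $0$. The variables $K$ and $V$ are tight, by Proposition \ref{Kbound} and \eqref{mom}. So $|z^k-\tilde z^k|_1\to0$ in probability. Proposition \ref{grad} and bounded convergence now give $\E\big[Q_t^{N_k}F_k(z^k)-Q_t^{N_k}F_k(\tilde z^k)\big]\to0$, as required.
\end{proof}

\section{Spectral gap and convergence to equilibrium}\label{s7}

In this section $a>-\frac12$, and $q,\kappa$ are given by \eqref{kappa}. The first lemma is classical, and its proof is the factorization method \cite{CKS}.

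\begin{lem}\label{one}
The spectral gap of $P_t^1$ on $L^2(\mu^1)$ is $\kappa$. For $\phi\in L^2(\mu^1)$, the function $P_1^1\phi$ is continuous and $|P_1^1\phi(x)|\le C\langle x\rangle^{a+1/2}\|\phi\|_{L^2(\mu^1)}$.
\end{lem}

\begin{proof}
Put $c=a+\frac12$ and $D_c=\partial_y+c\tanh y-b\sech y$. In the variable $y=\operatorname{arsinh}x$, the operator $-\cL^1$ is unitarily equivalent to $D_c^*D_c$ on $L^2(dy)$. Its kernel is one dimensional, and its nonzero spectrum is that of
\[
D_cD_c^*=-\partial_y^2+c^2+\big(b^2+c(1-c)\big)\sech^2y+b(1-2c)\sech y\tanh y .
\]
If $c>1$, this equals $D_{c-1}^*D_{c-1}+2a$, whose lowest eigenvalue is $2a$. If $c\le1$, then $D_cD_c^*-c^2$ dominates a convex combination of the nonnegative operators $D_0D_0^*$ and $D_0^*D_0$. The potential tends to $c^2$ at infinity, so the bottom of the spectrum is $c^2$.

In the variable $y$ the drift is bounded, so the transition density $\mathsf p_2(y,y')$ at time $2$ is bounded. The density $\mathsf m(y)$ of $\mu^1$ is comparable to $(\cosh y)^{-2a-1}$. By Cauchy-Schwarz and reversibility, $|P_1^1\phi|^2\le\|\phi\|_{L^2(\mu^1)}^2\,\mathsf p_2(y,y)/\mathsf m(y)$. This is the stated bound. Continuity follows by approximating $\phi$ with functions in $C_c(\R)$.
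\end{proof}

\begin{prop}\label{gapN}
For every $N$, the measure $\mu^N$ is the only invariant probability measure of $P_t^N$, and the spectral gap on $L^2(\mu^N)$ is at least $\kappa$.
\end{prop}

\begin{proof}
The function $\Psi(x)=\Lambda_1^N\arctan(x)=\E\arctan(\sum d_jx_j)$ has continuous, strictly positive partial derivatives. By Theorem \ref{inter} and Lemma \ref{one}, for $t\ge1$,
\[
|P_t^N\Psi(x)-\mu^1(\arctan)|\le Ce^{-\kappa t}(1+|x|)^{a+1/2}.
\]
Given $f\in\cA_N$, both functions $C_f\Psi\pm f$ are coordinatewise increasing for a large constant $C_f$. By Lemma \ref{wp}, so are $C_fP_t^N\Psi\pm P_t^Nf$. Comparing $x$ and $0$ with their coordinatewise minimum, we get, with a new constant,
\[
|P_t^Nf(x)-P_t^Nf(0)|\le C_fe^{-\kappa t}(1+|x|)^{a+1/2}.
\]
This gives uniqueness of the invariant measure. The right side is $\mu^N$-integrable, so $\mu^N(fP_t^Nf)-\mu^N(f)^2=O(e^{-\kappa t})$. Hence the spectral measure of $f-\mu^N(f)$ is supported in $[\kappa,\infty)$. Such $f$ are dense in $L^2(\mu^N)$.
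\end{proof}

By uniqueness and Theorem \ref{inter}, $\mu^{N+1}\Lambda_N^{N+1}=\mu^N$. Let $\mu$ be the corresponding measure on $\Omega$. The laws $\bar\mu^N$ of $X/N$ under $\mu^N$ converge to $\mu$, by Theorem \ref{AN}(2). Continuous convergence gives
\[
\mu(F\,P_tG)=\lim\bar\mu^N(F\,Q_t^NG),\qquad F,G\in C_b(\Omega).
\]
So $\mu$ is invariant and reversible, and the gap of $P_t$ is at least $\kappa$. By invariance, the fixed time conclusions of Theorem \ref{rigid} hold $\mu$-almost surely. For $\beta=2$ and real $s$, the identities for $\gamma_1$ and $\gamma_2$ under $\mu$ go back to Qiu \cite{Q}.

\begin{lem}\label{support}
The support of $\mu$ is all of $\Omega$.
\end{lem}

\begin{proof}
Let $O$ be a nonempty open set. It contains a finite configuration $x^*$ with $n$ nonzero entries. Choose $\omega^0$ in the support of $\mu$ with $\gamma_2=0$ and infinitely many nonzero particles $z_1,z_2,\dots$, listed by decreasing modulus. There are arbitrarily large $k$ for which we can pick $\eps$ with $|z_{k+1}|<\eps<|z_k|$. As $k\to\infty$,
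\[
k\eps^2\to0,\qquad\sum_{j>k}z_j^2\to0,\qquad g_k:=\gamma_1(\omega^0)-\sum_{j\le k}z_j=o(\sqrt k).
\]
Call the particles of modulus greater than $\eps$ the \emph{head}, and the others the \emph{tail}. Replace the head of $\omega^0$ by $x^*$ together with $k-n$ further particles. We choose the latter with sum $-g_k$ and with moduli between $3\eps$ and $C(\eps+|g_k|/k)$. The resulting point tends to $x^*$ as $k\to\infty$, so it lies in $O$ for some large $k$, which we now fix.

By continuity there are a relatively compact neighbourhood $O_0$ of $\omega^0$ and a closed box $B_1\subset\{|z|>2\eps\}^k$ of positive volume, avoiding the diagonals, with the following property. Every point of $O_0$ has a head of size $k$, and replacing this head by any element of $B_1$ gives a point of $O$.

Under $\bar\mu^N$, given that the head has size $k$ and given the tail $(x_j)$, the head has density proportional to
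\[
\prod_{i<l}|z_i-z_l|^\beta\prod_{i\le k}\Big[|z_i|^{-\beta(k-1)-2-2a}\Big(1+\frac{h^2}{z_i^2}\Big)^{-\theta(N-1)-1-a}e^{2b\arctan(z_i/h)}\prod_j\Big(1-\frac{x_j}{z_i}\Big)^\beta\Big].
\]
We have $1-u\le e^{-u}$ for all $u$, and $1-u\ge e^{-u-u^2}$ for $|u|\le\frac12$. So this expression is bounded above on heads of points of $O_0$ and bounded away from zero on $B_1$. Both bounds are uniform in $N$ and in the tails of points of $O_0$. Hence $\bar\mu^N(O)\ge c\,\bar\mu^N(O_0)$ with $c>0$ independent of $N$, and $\mu(\overline O)\ge c\,\mu(O_0)>0$. As $O$ was arbitrary, the lemma follows.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\beta>0$ and $\Re(s)>-\frac12$.
\begin{enumerate}
\item For all $t>0$ and $\omega\in\Omega$, the measures $P_t(\omega,\cdot)$ and $\mu$ are equivalent.
\item The semigroup $P_t$ is self-adjoint on $L^2(\mu)$, and its spectral gap is exactly $\kappa$.
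\item There is $C=C(\beta,s)$ such that, for all $\omega\in\Omega$ and $t\ge0$,
\[
\|P_t(\omega,\cdot)-\mu\|_{TV}\le C\,(1+\gamma_1^2+\delta)^{q/2}\,e^{-\kappa t}.
\]
\item No bound $C(\omega)e^{-\kappa't}$ with $\kappa'>\kappa$ holds for $\mu$-almost every $\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\mu(B)=0$, then $P_t1_B$ vanishes $\mu$-almost everywhere. It is continuous by Theorem \ref{sf}, so it vanishes everywhere by Lemma \ref{support}. Thus $P_t(\omega,\cdot)\ll\mu$.

Now let $\mu(B),\mu(E)>0$ and put $u(t)=\mu(1_EP_t1_B)$. This function is real analytic on $(0,\infty)$ and tends to $\mu(E)\mu(B)>0$. If $u(t)>0$, then $g=\min(1_E,P_t1_B)$ is nonzero in $L^2(\mu)$, and $u(t+r)\ge\mu(gP_rg)>0$ for all $r>0$. So a zero of $u$ would force $u$ to vanish on an interval, which is impossible. Hence $P_t1_B>0$ almost everywhere, and by absolute continuity $P_{2t}1_B>0$ everywhere.

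(2) Only the upper bound on the gap remains. The contraction $\Lambda_1^\infty:L^2(\mu^1)\to L^2(\mu)$ intertwines the two semigroups, and hence their spectral projections. Take $\phi\ne0$ in the spectral subspace of $-\cL^1$ for $[\kappa,\kappa+\eps]$, and put $\psi=P_1^1\phi\ne0$. By Lemma \ref{one}, $\psi$ is continuous with polynomial growth. So $\Lambda_1^\infty\psi$ is continuous on $\Omega$, and it equals $\psi(\gamma_1)$ at the point $(0,0,\gamma_1,0)$. By Lemma \ref{support} it is nonzero in $L^2(\mu)$. Thus the spectrum meets $[\kappa,\kappa+\eps]$ for every $\eps>0$.

(3) Let $\phi=\langle x\rangle^q-\frac12\langle x\rangle^{q/2}$ and $\Phi=\Lambda_1^\infty\phi$. Jensen's inequality gives $\frac12\le\Phi\le CV^{q/2}$. We have
\[
\cL^1\langle x\rangle^p=-p(2a+1-p)\langle x\rangle^p+O(\langle x\rangle^{p-1}).
\]
The function $p(2a+1-p)$ is strictly increasing on $[0,q]$, and $q\le1$. Hence $(\cL^1+\kappa)\phi\to-\infty$ at infinity. It follows that
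\[
e^\kappa P_1^1\phi-\phi=\int_0^1e^{\kappa t}P_t^1(\cL^1+\kappa)\phi\,dt
\]
is bounded above and tends to $-\infty$ at infinity. Apply $\Lambda_1^\infty$ and use \eqref{escape}. We find a compact set $E\subset\Omega$ outside which $e^\kappa P_1\Phi\le\Phi$.

By (1) and Theorem \ref{sf}, the densities $\rho_\omega=dP_1(\omega,\cdot)/d\mu$, $\omega\in E$, form a compact subset of $L^1(\mu)$. They are therefore uniformly integrable. Also $\sup_EP_1(\Phi^2)<\infty$, by \eqref{mom} and Fatou's lemma. By Cauchy-Schwarz there is $L\ge1$ with
\[
\int_{\{\rho_\omega>L\}}\Phi\rho_\omega\,d\mu\le\tfrac14e^{-\kappa},\qquad\omega\in E .
\]
For $|f|\le1$ put $g_n=e^{\kappa n}(P_nf-\mu(f))$ and $M_n=\sup|g_n|/\Phi<\infty$. Then $g_{n+1}=e^\kappa P_1g_n$, and $\mu(|g_n|)\le1$ by (2). Outside $E$ we have $|g_{n+1}|\le M_n\Phi$. On $E$ we have $|g_{n+1}|\le e^\kappa L+M_n/4$. Therefore
\[
M_{n+1}\le\max\big(M_n,\ 2e^\kappa L+M_n/2\big).
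\]
Since $M_0\le4$, we get $M_n\le4e^\kappa L$ for all $n$. This proves (3) at integer times, and the distance to $\mu$ is nonincreasing in $t$.

(4) Suppose that such a bound holds. We may take $C(\omega)$ measurable. For bounded $f$ supported in a sublevel set of $C(\cdot)$, we get $\mu(fP_tf)-\mu(f)^2=O(e^{-\kappa't})$. Such $f$ are dense, so the gap is at least $\kappa'$. This contradicts (2).
\end{proof}

\begin{rmk}
Part (3) gives the same rate in the Wasserstein-1 distance of any bounded compatible metric, which answers the question of \cite{AL} for this model. The range of $s$ is optimal. If $\nu$ is an invariant probability measure for $P_t$, then $\nu\Lambda_1^\infty$ is one for $P_t^1$, and for $a\le-\frac12$ the speed measure of $P_t^1$ is infinite.
\end{rmk}

\section{The infinite system of SDEs}\label{s8}

\begin{thm}\label{isde}
Let $\beta>0$ and $s\in\mathbb C$, and start the process from any $\omega\in\Omega$. On an extension of the probability space there are independent Brownian motions $W_i$, $i\in\mathbb Z\setminus\{0\}$, such that for $t>0$,
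\begin{equation}\label{ISDE}
d\sx_i=\sqrt2\,|\sx_i|\,dW_i-2a\,\sx_i\,dt+\beta\lim_{\eps\to0}\sum_{j\ne i,\ |\sx_j|>\eps}\frac{\sx_i\sx_j}{\sx_i-\sx_j}\,dt .
\end{equation}
If all $\alpha_i^\pm(\omega)$ are positive, the equation holds on $[0,\infty)$. If $\beta\ge1$, then almost surely the $\sx_i(t)$ are distinct for all $t>0$.
\end{thm}

\begin{proof}
In this proof $x_i^N$ is the $i$-th largest particle. For $i\le N/2$, let $W_i^N$ and $W_{-i}^N$ drive the $i$-th largest and the $i$-th smallest particle. Along a subsequence, the particles and the Brownian motions converge jointly in law. We realize this convergence almost surely. The limits $W_i$ are independent Brownian motions in the joint filtration. We treat $i>0$; the case $i<0$ is symmetric.

Let $I$ be a compact time interval on which $\sx_k>\sx_{k+1}$. By Theorem \ref{rigid}, every $t>0$ has such a neighbourhood, with $k$ arbitrarily large. The same holds for $t=0$ if all $\alpha_i^+(\omega)$ are positive.

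Put $y_i^N=\log(x_i^N+\sigma_i^N)$, which converges on $I$ to $y_i=\log(2\sx_i)$ for $i\le k$. By \eqref{ydrift},
\[
dy_i^N=\sqrt2\,dW_i^N+\sum_{j\le k,\,j\ne i}\frac{\beta\,dt}{y_i^N-y_j^N}+c_i^N\,dt,\qquad i\le k .
\]
The part of $c_i^N$ coming from the particles $j>k$ is $\beta/\sigma_i^N$ times
\[
\sum_{j>k}\Big(x_j^N+\frac{(\sigma_j^N)^2}{x_i^N-x_j^N}\Big)\ \longrightarrow\ \gamma_1-\sum_{j=1}^k\sx_j+\frac{\gamma_2}{\sx_i}+\sum_{j\notin[1,k]}\frac{\sx_j^2}{\sx_i-\sx_j}.
\]
Thus the $c_i^N$ are bounded on $I$ for large $N$ and converge pointwise to some $c_i$. For $t>0$, Theorem \ref{rigid} identifies the displayed limit with the principal value of $\sum_{j\notin[1,k]}\sx_i\sx_j/(\sx_i-\sx_j)$.

Sum the equations over $i\le l$. The singular terms add up to $\sum_{i\le l<j\le k}\beta/(y_i^N-y_j^N)$, which is positive. By Fatou's lemma, the gaps $g_l=y_l-y_{l+1}$ satisfy $\int_Ig_l^{-1}dt<\infty$ for $l<k$, and
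\[
dy_i=\sqrt2\,dW_i+\sum_{j\le k,\,j\ne i}\frac{\beta\,dt}{y_i-y_j}+c_i\,dt+d\ell_i-d\ell_{i-1}.
\]
Here $\ell_0=\ell_k=0$, and each $d\ell_l$ is an atomless positive measure carried by $\{g_l=0\}$. In particular $y_i-\sqrt2W_i$ is adapted and locally of finite variation, so $y_i$ is a semimartingale on $(0,\infty)$.

We remove the $\ell_l$ by a local time argument, following \cite{CL}. The occupation formula and $\int_Ig_l^{-1}dt<\infty$ show that $g_l$ accumulates no local time at $0$ during $I$. Tanaka's formula then gives
\[
0=\int_I1_{\{g_l=0\}}\,(2\,d\ell_l-d\ell_{l-1}-d\ell_{l+1}).
\]
So the masses $\ell_l(I)$, $0\le l\le k$, form a nonnegative convex sequence that vanishes at both ends. They are therefore all zero. We have shown that $y_i$ has drift $-(2a+1)+\beta\sum_{j\ne i}\sx_j/(\sx_i-\sx_j)$, with the sum taken as a principal value. It\^o's formula gives \eqref{ISDE}.

Finally let $\beta\ge1$. Fix $k$, $n$ and a rational $t_1>0$. Run the process from time $t_1$ until $\sx_k-\sx_{k+1}\le1/n$, or $V\ge n$, or $t\ge n$. During this period the $c_i$ are bounded. After a Girsanov change of measure, $(y_1,\dots,y_k)$ is then a stopped Dyson Brownian motion. For $\beta\ge1$ it has no collisions after its starting time \cite[Proposition 4.3.5]{AGZ}. Any collision at a positive time would fall inside one of these countably many periods.
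\end{proof}

\begin{rmk}
Under $\mu$ all $\alpha_i^\pm$ are positive. So for $\beta=2$, Theorem \ref{isde} proves Conjecture 1.9 of \cite{AM2}. It also shows that Assumption 1.7 there, that the zeros neither collide nor explode, holds whenever it holds at time $0$. Equation \eqref{ISDE} alone does not determine the process. Indeed $b$ does not appear in it, whereas $\frac d{dt}\E\gamma_1=2b-2a\,\E\gamma_1$, and $\gamma_1(t)$ is a function of the particles for $t>0$.
\end{rmk}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{unique}]
We use the variables $y=\operatorname{arsinh}x$, in which the generator is $\cL=\Delta+\mathsf b\cdot\nabla$. The space $\cA_N$ is unchanged. Constants here may depend on $N$. Let $\mathsf d(y)=\min(1,\min_{i\ne j}|y_i-y_j|)$, so that $|\mathsf b|\le C/\mathsf d$.

(a) We first show that $1/\mathsf d$ is locally $m$-integrable. For $0<\eps\le1$ put $\psi_\eps(r)=\sqrt{r^2+\eps^2}$ and $\Psi_\eps=\sum_{i<j}\psi_\eps(y_i-y_j)$. This function is convex, and its gradient is bounded uniformly in $\eps$. Since $\psi_\eps'$ is odd and increasing,
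\[
\frac{\partial_i\Psi_\eps-\partial_j\Psi_\eps}{y_i-y_j}\ge\frac2{\psi_\eps(y_i-y_j)},\qquad\text{and so}\qquad\cL\Psi_\eps\ge\sum_{i<j}\frac{2\beta}{\psi_\eps(y_i-y_j)}-C .
\]
Apply the hypothesis to $\chi\Psi_\eps$, where $0\le\chi\in\cA_N$. It shows that $m(\chi\cL\Psi_\eps)$ is bounded uniformly in $\eps$. Monotone convergence gives $m(\chi/\mathsf d)<\infty$. In particular $m$ does not charge the walls of the chamber.

Let $f\in\cA_N$ and $u=G_\lambda^Nf$, extended symmetrically to $\R^N$. For $\lambda>C_N$, Lemma \ref{wp} shows that $u$ is bounded and Lipschitz. Off the walls, $u$ is smooth and $(\lambda-\cL)u=f$, by interior elliptic regularity. Hence $|\Delta u|\le C/\mathsf d$ there.

Let $u_\eps$ be the convolution of $u$ with a radial mollifier supported in the ball of radius $\eps$. Then $|\nabla u_\eps|\le C$ and $|\Delta u_\eps|\le C/\eps$ everywhere. Where $\mathsf d\ge4\eps$ we also have $|\Delta u_\eps|\le C/\mathsf d$. So $|\cL u_\eps|\le C/\mathsf d$ uniformly in $\eps$, and $\cL u_\eps\to\cL u$ off the walls.

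Take radial cutoffs $\chi_L=\chi(|y|^2/L^2)$, with $\chi$ smooth, compactly supported and equal to $1$ near $0$. They satisfy $|\nabla\chi_L|+|\cL\chi_L|\le C/L$. Put $F=\chi_Lu_\eps\in\cA_N$. Letting first $\eps\to0$ and then $L\to\infty$, dominated convergence gives
\begin{equation}\label{core}
F\to G_\lambda^Nf\ \text{ boundedly and pointwise},\qquad(\lambda-\cL)F\to f\ \text{ in }L^1(m).
\end{equation}
Hence $m(f)=\nu(G_\lambda^Nf)$, which proves (a).

(b) The density of $\mu^N$ vanishes on the walls. Integration by parts therefore gives $\mu^N(\cL F)=0$ and $\mu^N(F'\cL F)=\mu^N(F\cL F')$ for $F,F'\in\cA_N$. The first identity and part (a), with $m=\mu^N/\lambda$ and $\nu=\mu^N$, give invariance. Now use \eqref{core} in the identity $\mu^N(F'(\lambda-\cL)F)=\mu^N(F(\lambda-\cL)F')$, first for $F$ and then for $F'$. We obtain $\mu^N(fG_\lambda^Nf')=\mu^N(f'G_\lambda^Nf)$ for all $f,f'\in\cA_N$ and all large $\lambda$. Uniqueness of Laplace transforms gives reversibility.
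\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGZ} G. W. Anderson, A. Guionnet, O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.
\bibitem{A} T. Assiotis, Hua-Pickrell diffusions and Feller processes on the boundary of the graph of spectra, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 1251--1283.
\bibitem{A2} T. Assiotis, Intertwinings for general $\beta$-Laguerre and $\beta$-Jacobi processes, \emph{J. Theoret. Probab.} 32 (2019), 1880--1891.
\bibitem{AL} T. Assiotis, F. Li, On some stochastic evolutions on Laguerre-P\'olya functions, arXiv:2611.08073.
\bibitem{AM1} T. Assiotis, Z. S. Mirsajjadi, ISDE with logarithmic interaction and characteristic polynomials, arXiv:2408.00717.
\bibitem{AM2} T. Assiotis, Z. S. Mirsajjadi, $\mathsf{GL}_N(\mathbb C)$ Brownian motion and stochastic PDE on entire functions, arXiv:2605.06429.
\bibitem{AN} T. Assiotis, J. Najnudel, The boundary of the orbital beta process, arXiv:1905.08684.
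\bibitem{AV} M. Auer, M. Voit, Hua-Pickrell diffusions and differential equations related with pseudo-Jacobi polynomials, arXiv:2602.14719.
\bibitem{BO} A. Borodin, G. Olshanski, Markov processes on the path space of the Gelfand-Tsetlin graph and on its boundary, \emph{J. Funct. Anal.} 263 (2012), 248--303.
\bibitem{B} P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices, \emph{J. Eur. Math. Soc.} 24 (2022), 2823--2873.
\bibitem{BCL} J. Boursier, D. Chafa\"i, C. Labb\'e, Universal cutoff for Dyson Ornstein Uhlenbeck process, arXiv:2107.14452.
\bibitem{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic repulsion, \emph{Probab. Theory Related Fields} 107 (1997), 429--449.
\bibitem{ChL} D. Chafa\"i, J. Lehec, On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures, arXiv:1805.00708.
\bibitem{CKS} F. Cooper, A. Khare, U. Sukhatme, Supersymmetry and quantum mechanics, \emph{Phys. Rep.} 251 (1995), 267--385.
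\bibitem{G} G. Glaeser, Fonctions compos\'ees diff\'erentiables, \emph{Ann. of Math.} 77 (1963), 193--209.
\bibitem{HM} M. Hairer, J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.
\bibitem{HL} J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials, \emph{Probab. Theory Related Fields} 175 (2019), 209--253.
\bibitem{OO} A. Okounkov, G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997), 69--78.
\bibitem{Q} Y. Qiu, Infinite random matrices and ergodic decomposition of finite and infinite Hua-Pickrell measures, \emph{Adv. Math.} 308 (2017), 1209--1268.
\bibitem{RS} K. Ramanan, M. Shkolnikov, Intertwinings of $\beta$-Dyson Brownian motions of different dimensions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 1152--1163.
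\bibitem{RR} G. O. Roberts, J. S. Rosenthal, Geometric ergodicity and hybrid Markov chains, \emph{Electron. Comm. Probab.} 2 (1997), 13--25.
\end{thebibliography}

\end{document}
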